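\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{{\bfseries\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{\otimes}
\newcommand{\pd}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The cohomology recursion on the incidence correspondence]
{A short proof of the cohomology recursion on the incidence correspondence}
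\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyomuhangi, Marangone, Raicu and Reed found a recursion for the cohomology characters of line bundles on the point--hyperplane incidence correspondence in characteristic $p>0$. We give a short, self-contained proof, valid for every $p$ and in every dimension. The difficult step is to locate the summands of dimension prime to $p$ in a tensor product of graded Jordan blocks. We do this without computing the tensor product, by differentiating the equation $(x+y)^cg=0$ in the ring $\kk[x,y]/(x^a,y^b)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our aim is to give an elementary proof of the recursive formula of Kyomuhangi, Marangone, Raicu and Reed \cite[Theorem~1.1]{KMRR24} for the cohomology of line bundles on the \defi{incidence correspondence} $X$, the variety of point--hyperplane flags in a projective space. In characteristic zero the Borel--Weil--Bott theorem computes this cohomology. In positive characteristic, Donkin and Liu found recursions when $\dim X=3$ \cite{Don,Liu}, and Gao and Raicu determined in all dimensions which groups vanish \cite{GR}. The formula of \cite{KMRR24} determines the characters in all dimensions. The proof given here needs only the cohomology of line bundles on projective space, the Jordan normal form, and the Leibniz rule.

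Fix an algebraically closed field $\kk$ of characteristic $p>0$, and let $V=\kk^n$ with $n\geq 2$, so that $X$ is non-empty. On $\PP=\Proj(\Sym V)$, let $\mc{R}$ be the kernel of the surjection $V\oo\mc{O}_{\PP}\to\mc{O}_{\PP}(1)$, and let $D^d\mc{R}\subseteq\mc{R}^{\oo d}$ be its $d$-th \defi{divided power}, the sheaf of symmetric tensors. By \cite[(2.12)]{GR}, the problem on $X$ amounts to computing the cohomology of the sheaves $D^d\mc{R}(e)$, and the recursion is stated in these terms.

\medskip
\noindent{\bf The recursion.}
The \defi{character} of a finite dimensional representation $W$ of the torus $(\kk^\times)^n$, with weight spaces $W_w$, is $\sum_{w\in\ZZ^n}\dim(W_w)\,z^w$, where $z^w=z_1^{w_1}\cdots z_n^{w_n}$. Let $h^i(D^d\mc{R}(e))$ be the character of $H^i(\PP,D^d\mc{R}(e))$, and let $F^p$ be the ring endomorphism $z^w\mapsto z^{pw}$. Writing $|w|=w_1+\cdots+w_n$, we set for $d,e\in\ZZ$
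\[
h'_d=\sum_{\substack{w\in\{0,\dots,p-1\}^n\\ |w|=d}}z^w,
\qquad
\Phi_{d,e}=\sum_{j\geq 0}\left(h'_{e+jp}\,h'_{d-jp}-h'_{e+1+jp}\,h'_{d-1-jp}\right).
\]

\begin{theorem}[{\cite[Theorem~1.1]{KMRR24}}]\label{thm:main}
Let $d\geq 0$, $e\geq d-1$ and $i\in\{0,1\}$. Then
\[
h^i(D^d\mc{R}(e))=\sum_{a\geq 0,\ b\in\ZZ}\Phi_{d-ap,\,e-bp}\cdot F^p\left(h^i(D^a\mc{R}(b))\right),
\]
and all terms outside the range $0\leq a\leq d/p$, $-1\leq b\leq (d+e)/p$ are zero.
\end{theorem}

\begin{example}\label{ex:d=p}
Take $d=p$ and $i=1$. For $a\leq 1$ and $b\geq -1$, the only non-zero character $h^1(D^a\mc{R}(b))$ is $h^1(\mc{R}(-1))=1$. Hence $h^1(D^p\mc{R}(e))=\Phi_{0,e+p}=h'_{e+p}$ for all $e\geq p-1$.
\end{example}

\noindent{\bf Graded Jordan blocks.}
We grade $\kk[T]$ by $\deg T=2$. For $c\geq 1$ and $m\in\ZZ$, the \defi{block} $L_c\sh{m}$ of \defi{length} $c$ and \defi{center} $m$ is the module $\kk[T]/(T^c)$ placed in the degrees
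\[
m-c+1,\quad m-c+3,\quad\dots,\quad m+c-1.
\]
We abbreviate $L_c=L_c\sh{0}$. On a tensor product over $\kk$, the variable $T$ acts as $T\oo 1+1\oo T$. The following statement contains the difficulty of Theorem~\ref{thm:main}. It is \cite[Theorem~1.4(1)]{KMRR24}, with the grading rescaled and shifted to be symmetric about~$0$.

\begin{theorem}\label{thm:center}
If $p\nmid c$ and $L_c\sh{m}$ is a direct summand of $L_{c_1}\oo\cdots\oo L_{c_n}$, then $m=0$.
\end{theorem}

Blocks of length divisible by $p$ can have other centers. For instance,
\[
L_2\oo L_2\oo L_2\simeq
\begin{cases}
L_2\sh{-2}\oplus L_2\oplus L_2\oplus L_2\sh{2}&\text{if }p=2,\\
L_3\sh{-1}\oplus L_2\oplus L_3\sh{1}&\text{if }p=3,\\
L_4\oplus L_2\oplus L_2&\text{if }p\geq 5.
\end{cases}
\]
The idea of our proof is that $L_a\oo L_b$ is a ring, so one can apply derivations to it. The derivation $x\,\pd/\pd x$ shows that a length prime to $p$ occurs at most once. Since $L_a\oo L_b$ is self-dual, a block of such a length is its own dual, and so has center $0$. The derivation $\pd/\pd x$ then allows an induction on the number of factors.

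\medskip
\noindent{\bf Relation to earlier work.}
In \cite{KMRR24}, Theorem~\ref{thm:center} is the outcome of Sections~3--5. These determine the equivariant splitting of bundles of principal parts on the projective line, deduce recursions for two families of monomial ideals, and combine them with a theorem of Han and Monsky \cite{HM}. Section~\ref{sec:blocks} below replaces all of this, and is the contribution of the present paper. The surrounding strategy is due to \cite{KMRR24}: the description of weight spaces, the induction on the number of factors, and the comparison of $T$ with $T^p$ followed by a telescoping sum.

In the later paper \cite{KMRR26}, the same authors also argue at the level of $\kk[T]$-modules. They extract the recursion \cite[Theorem~1.5]{KMRR26} from a functional equation whose correction term is expressed through Verlinde algebras. That approach gives closed formulas as well, which we do not address, and it again uses Theorem~\ref{thm:center}. (This summary follows the introduction of \cite{KMRR26}; we have not consulted the verification of Theorem~\ref{thm:center} in its Section~3.)

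The statement of our key Lemma~\ref{lem:key} is known. Its first part was conjectured by McFall and proved by Glasby, Praeger and Xia \cite{GPX}, using Renaud's recursive algorithm for decomposing a product of two blocks \cite{Ren}. Its second part follows from \cite[Theorem~3.6]{HM} or from \cite{GPX}, and is an instance of a general result of Benson and Carlson \cite{BC}. Here both parts come from a single use of the Leibniz rule, with no decomposition rule and no induction on base $p$ digits. The spaces we use to count blocks are isomorphic to the central simple modules of Harima and Watanabe \cite{HW}. Differentiating a relation is also the idea behind Mason's theorem, which Monsky applied to syzygies of powers of $x$, $y$ and $x+y$ \cite{Mon}, and differential operators appear in another role in \cite[Section~3]{KMRR24}. Our proofs do not rely on any of these works.

\medskip
\noindent{\bf Organization.}
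Section~\ref{sec:prelim} translates cohomology into linear algebra. We prove Theorem~\ref{thm:center} in Section~\ref{sec:blocks}, and Theorem~\ref{thm:main} in Section~\ref{sec:recursion}.

\section{Preliminaries}\label{sec:prelim}

Let $x_1,\dots,x_n$ be the standard basis of $V$, and $\epsilon_1,\dots,\epsilon_n$ that of $\ZZ^n$. For $\alpha\in\ZZ^n_{\geq 0}$, let $x^{(\alpha)}$ be the sum of the distinct tensor monomials in which each $x_\ell$ occurs $\alpha_\ell$ times. Set $x^{(\alpha)}=0$ if $\alpha$ has a negative entry. The $x^{(\alpha)}$ with $\alpha\in\ZZ^n_{\geq 0}$ and $|\alpha|=d$ form a basis of $D^dV$, and the inclusion $D^dV\subseteq D^{d-1}V\oo V$ is given by
\begin{equation}\label{eq:comult}
x^{(\alpha)}=\sum_{\ell=1}^n x^{(\alpha-\epsilon_\ell)}\oo x_\ell.
\end{equation}
Divided and symmetric powers with negative exponent are understood to be zero. Composing this inclusion with $V\oo\mc{O}_{\PP}\to\mc{O}_{\PP}(1)$ gives, for $d\geq 0$, a sequence
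\begin{equation}\label{eq:ses}
0\lra D^d\mc{R}\lra D^dV\oo\mc{O}_{\PP}\lra D^{d-1}V\oo\mc{O}_{\PP}(1)\lra 0.
\end{equation}
To see that it is exact, choose a local frame $v_1,\dots,v_n$ of $V\oo\mc{O}_{\PP}$ whose first $n-1$ members span~$\mc{R}$. By \eqref{eq:comult} in this frame, the right-hand map sends $v^{(\alpha)}$ to $v^{(\alpha-\epsilon_n)}\oo\bar v_n$, where $\bar v_n$ generates $\mc{O}_{\PP}(1)$. It is therefore onto, and its kernel is spanned by the $v^{(\alpha)}$ with $\alpha_n=0$, which form a frame of $D^d\mc{R}$.

For $d,e\in\ZZ$ let $M_{d,e}=D^dV\oo\Sym^eV$, and let $M=\bigoplus_{d,e}M_{d,e}$. The vectors
\[
[\alpha,\beta]=x^{(\alpha)}\oo x^\beta,\qquad\alpha,\beta\in\ZZ^n_{\geq 0},
\]
form a basis of $M$, and $[\alpha,\beta]$ has weight $\alpha+\beta$. Define commuting, weight-preserving operators on $M$ by
\[
T_\ell[\alpha,\beta]=[\alpha-\epsilon_\ell,\beta+\epsilon_\ell],\qquad T=T_1+\cdots+T_n,
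\]
where $T_\ell[\alpha,\beta]=0$ if $\alpha_\ell=0$. For $r\geq 1$ and all $d,e\in\ZZ$, we write $\kappa^0_r(d,e)$ for the character of the kernel, and $\kappa^1_r(d,e)$ for that of the cokernel, of
\[
T^r:M_{d,e}\lra M_{d-r,e+r}.
\]
If $e\geq -1$, then $\mc{O}_{\PP}(e)$ has space of sections $\Sym^eV$ and no higher cohomology. After twisting \eqref{eq:ses} by $\mc{O}_{\PP}(e)$, its right-hand map induces $T$ on global sections, by \eqref{eq:comult}. Hence for $i=0,1$,
\begin{equation}\label{eq:kappa}
\kappa^i_1(d,e)=
\begin{cases}
h^i(D^d\mc{R}(e))&\text{if }d\geq 0\text{ and }e\geq -1,\\
0&\text{otherwise},
\end{cases}
\end{equation}
where the second case holds because $M_{d,e}=M_{d-1,e+1}=0$.

Placing $M_{d,e}$ in degree $e-d$ makes $M$ a graded $\kk[T]$-module with $\deg T=2$. For $w\in\ZZ^n_{\geq 0}$, the weight space $M_w$ has the basis $[w-\beta,\beta]$ with $0\leq\beta_\ell\leq w_\ell$ for all $\ell$. Such a vector has degree $\sum_\ell(2\beta_\ell-w_\ell)$. The operator $T_\ell$ raises $\beta_\ell$ by one, or gives zero if $\beta_\ell=w_\ell$. Therefore
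\begin{equation}\label{eq:Mw}
M_w\simeq L_{w_1+1}\oo\cdots\oo L_{w_n+1}
\end{equation}
as graded $\kk[T]$-modules.

\section{Jordan blocks of length prime to \texorpdfstring{$p$}{p}}\label{sec:blocks}

By the graded Jordan normal form, a finite dimensional graded $\kk[T]$-module $N$ is a direct sum of blocks, and the list of blocks is unique up to order. We refer to these as the blocks of $N$. To count the ones of length $c$, write $(0:T^c)$ for the kernel of $T^c$ on $N$, and define
\[
W_c(N)=\text{the image of }T^{c-1}\cdot(0:T^c)\text{ in }N/T^cN.
\]

\begin{lemma}\label{lem:count}
The number of blocks of $N$ of length $c$ is $\dim W_c(N)$.
\end{lemma}

\begin{proof}
Since $W_c$ commutes with direct sums, we may assume that $N$ is a block, say of length $l$. If $l<c$ then $T^{c-1}N=0$, and if $l>c$ then $(0:T^c)\subseteq TN$. In both cases $W_c(N)=0$. If $l=c$ then $W_c(N)=T^{c-1}N$ has dimension one.
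\end{proof}

\begin{lemma}\label{lem:key}
Let $a,b,c\geq 1$, with $p\nmid c$.
\begin{enumerate}
\item The module $L_a\oo L_b$ has at most one block of length $c$.
\item If $p\mid a$, then it has no block of length $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a shift in grading, $L_a\oo L_b$ is the ring $B=\kk[x,y]/(x^a,y^b)$, with $T=x+y$. The space $W=W_c(B)$ is the image of the ideal $\big((0:T^c)+TB\big)/TB$ under the $B$-linear map
\[
T^{c-1}:B/TB\lra B/T^cB.
\]
The ring $B/TB$ is a quotient of $\kk[x]$, so its ideals are principal. Thus $W$ is a cyclic $\kk[x]$-module.

Let $\pd$ be a derivation of $B$, and let $g\in(0:T^c)$. Differentiating $T^cg=0$ gives
\[
c\cdot\pd(T)\cdot T^{c-1}g=-T^c\,\pd(g)\in T^cB.
\]
Since $c\neq 0$ in $\kk$, we conclude that $\pd(T)\cdot W=0$.

The derivation $x\,\pd/\pd x$ of $\kk[x,y]$ preserves the ideal $(x^a,y^b)$, so it acts on $B$, and it sends $T$ to~$x$. Hence $xW=0$. As $W$ is cyclic over $\kk[x]$, we get $\dim W\leq 1$. If $p\mid a$, then $\pd/\pd x$ also preserves $(x^a,y^b)$. It sends $T$ to $1$, so $W=0$. Both assertions now follow from Lemma~\ref{lem:count}.
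\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
We use induction on $n$, starting with $n=2$. For a finite dimensional graded module $N$, let $N^\vee=\Hom_\kk(N,\kk)$, with degrees negated and with $T$ acting by the transpose. This duality commutes with direct sums and tensor products, and $L_c\sh{m}^\vee\simeq L_c\sh{-m}$. In particular, $L_{c_1}\oo L_{c_2}$ is isomorphic to its dual. If $L_c\sh{m}$ is one of its blocks, then so is $L_c\sh{-m}$, and Lemma~\ref{lem:key}(1) forces $m=0$.

If $n>2$, then $L_c\sh{m}$ is a block of $L_a\sh{m'}\oo L_{c_n}$ for some block $L_a\sh{m'}$ of $L_{c_1}\oo\cdots\oo L_{c_{n-1}}$. Lemma~\ref{lem:key}(2) gives $p\nmid a$, so $m'=0$ by induction. The case of two factors now gives $m=0$.
\end{proof}

\section{The recursion for cohomology characters}\label{sec:recursion}

We compute $\kappa^i_p$ from $\kappa^i_1$ in two ways, first using blocks and then using Frobenius. The two lemmas below are linear algebra versions of \cite[Theorems~6.1 and~6.2]{KMRR24}. Throughout, $i\in\{0,1\}$.

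\begin{lemma}\label{lem:additive}
For all integers $d,e$ with $e\geq d-1$ we have
\[
\kappa^i_p(d,e)=\sum_{k=0}^{p-1}\kappa^i_1(d-k,e+k).
\]
\end{lemma}

\begin{proof}
Only weights $w\in\ZZ^n_{\geq 0}$ with $|w|=d+e$ occur on either side. Fix one, and let $t=e-d\geq -1$. The weight $w$ part of $M_{d-k,e+k}$ is the degree $t+2k$ part of $M_w$, so we can compare the coefficients of $z^w$ one block of $M_w$ at a time.

Consider a block occupying the degrees $u,u+2,\dots,v$, all of which have the parity of $t$. It contributes $0$ or $1$ to each side, and it contributes $1$ exactly in the following cases:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 &\text{left side}&\text{right side}\\ \hline
i=0&\ u\leq t\leq v<t+2p\ &\ t\leq v<t+2p\\
i=1&\ t<u\leq t+2p\leq v\ &\ t<u\leq t+2p
\end{array}
\]
In each row, the two contributions differ only if $t<u\leq v<t+2p$. Such a block has length at most $p-1$, and its center is at least $u\geq t+2>0$. By \eqref{eq:Mw} and Theorem~\ref{thm:center}, $M_w$ has no such block.
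\end{proof}

\begin{lemma}\label{lem:frobenius}
For all integers $d,e$ we have
\[
\kappa^i_p(d,e)=\sum_{a,b\in\ZZ}h'_{d-ap}\,h'_{e-bp}\cdot F^p\left(\kappa^i_1(a,b)\right).
\]
\end{lemma}

\begin{proof}
For $\rho,\sigma\in\{0,\dots,p-1\}^n$, define an injective linear map
\[
\iota_{\rho,\sigma}:M\lra M,\qquad[\alpha,\beta]\longmapsto[p\alpha+\rho,\ p\beta+\sigma].
\]
By division with remainder, $M$ is the direct sum of the images of these maps. We have $T_\ell^p\,\iota_{\rho,\sigma}=\iota_{\rho,\sigma}\,T_\ell$, with both sides vanishing on $[\alpha,\beta]$ exactly when $\alpha_\ell=0$. Since $T^p=T_1^p+\cdots+T_n^p$, it follows that $T^p\,\iota_{\rho,\sigma}=\iota_{\rho,\sigma}\,T$.

Consequently, $T^p:M_{d,e}\to M_{d-p,e+p}$ is a direct sum of copies of the maps $T:M_{a,b}\to M_{a-1,b+1}$, with one copy for each $(a,b,\rho,\sigma)$ such that $|\rho|=d-ap$ and $|\sigma|=e-bp$. The map $\iota_{\rho,\sigma}$ takes weight $w$ to weight $pw+\rho+\sigma$, so this copy contributes $z^\rho z^\sigma F^p(\kappa^i_1(a,b))$ to $\kappa^i_p(d,e)$. Adding the contributions gives the formula.
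\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any integers $d,e$ with $e\geq d-1$, Lemma~\ref{lem:additive} applies to both $(d,e)$ and $(d-1,e+1)$. Subtracting, we get
\[
\kappa^i_1(d,e)-\kappa^i_1(d-p,e+p)=\kappa^i_p(d,e)-\kappa^i_p(d-1,e+1).
\]
Add these identities for the pairs $(d-jp,e+jp)$ with $j\geq 0$. All terms vanish once $jp>d$, and the left side telescopes. Using Lemma~\ref{lem:frobenius} and the definition of $\Phi$, we obtain
\begin{align*}
\kappa^i_1(d,e)
&=\sum_{j\geq 0}\left(\kappa^i_p(d-jp,e+jp)-\kappa^i_p(d-1-jp,e+1+jp)\right)\\
&=\sum_{a,b\in\ZZ}\Phi_{d-ap,\,e-bp}\cdot F^p\left(\kappa^i_1(a,b)\right).
\end{align*}
When $d\geq 0$ we have $e\geq -1$, and by \eqref{eq:kappa} this is the desired formula, with the sum taken over $a\geq 0$ and $b\geq -1$.

It remains to check the assertion about the range. Since $\Phi_{r,s}=0$ whenever $r<0$ or $r+s<0$, the terms with $a>d/p$ or $b>(d+e)/p$ vanish. Suppose that $b\leq -2$. If $n\geq 3$, then $H^0(\mc{O}_{\PP}(b))$, $H^0(\mc{O}_{\PP}(b+1))$ and $H^1(\mc{O}_{\PP}(b))$ are zero, so $h^i(D^a\mc{R}(b))=0$ by \eqref{eq:ses}. If $n=2$, then $h'_s=0$ for $s>2p-2$, while $e-bp\geq 2p-1$, so $\Phi_{d-ap,e-bp}=0$.
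\end{proof}

\begin{remark}
The hypothesis $e\geq d-1$ cannot be relaxed to $e\geq d-2$. For $(d,e)=(1,-1)$ and $i=1$, the left side in Theorem~\ref{thm:main} is $1$ and the right side is $0$. In the proof of Lemma~\ref{lem:additive} one then has $t=-2$, and the discrepancy comes from the block $L_1$ in weight $w=0$.
\end{remark}

\end{document}
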